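# Causal Consistency for Reversible Multiparty Protocols by Complete Rollbacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reversible semantics is *causally consistent* if any two computations with the same source and target differ only by swaps of concurrent steps and cancellations of opposite steps. This is the main theorem of Mezzina and Pérez for their calculus of monitored multiparty sessions. We give a short proof: distinct backward steps commute, so all ways of undoing a configuration completely are equivalent, and the theorem follows by cancellation. The proof needs no rearranging (parabolic) lemma, no shortening lemma, and no square with a forward side. We also show that the published rules need a repair, since the theorem fails when two threads race for one endpoint. Once the rules record which thread acted for which participant, our proof covers the whole calculus, with the original stamps and the original causal equivalence.

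## 1. Introduction

Our subject is the correctness of *undoing* in message-passing systems governed by multiparty protocols [HYC08]. In the calculus of Mezzina and Pérez [MP21], each participant has a monitor that holds its local type. The unexecuted part of the type says what the participant may do, and the executed part says what it may undo. Processes are untyped. They may make choices, recur, spawn threads, and delegate endpoints by sending code.

The main theorem of [MP21, §3.2] is *causal consistency* of the atomic semantics: coinitial traces are causally equivalent exactly when they are cofinal. Its proof follows Danos and Krivine [DK04]. It uses a square lemma for all pairs of forward and backward rules, a lemma that rearranges traces, and a lemma that shortens them.

The shortest route known to us is the axiomatic one of Lanese, Phillips and Ulidowski [LPU24], which current work continues to use [MMP26, OYYM26]. It dispenses with shortening. It still asks for the square property, and it still rearranges each trace into a backward part followed by a forward part.

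We proceed by induction on the size of a configuration's past, and never have to sort a trace. The induction is the classical one for terminating, locally confluent rewriting, due to Newman [New42] and developed by Squier [SOK94]. We apply it to backward reduction and give it in full.

**Contributions.**

1. We prove causal consistency (Theorem 3.3) from one lemma about the rules and one induction. The lemma inspects each rule separately, with no enumeration of pairs of rules. We use no result of [MP21] or [LPU24].
2. We show that the theorem is false for the rules exactly as printed (Example 2.2), and repair it by annotating the history. The annotations do not change forward behaviour. For computations without spawning or delegation they are redundant, so there we obtain the theorem for the unannotated rules too (Proposition 3.5).

**Organization.** Section 2 presents the calculus and the repair. Section 3 proves the theorem and then compares our rules with the published ones. Section 4 discusses related proofs, and Section 5 concludes.

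## 2. Reversible Multiparty Protocols

We recall the atomic semantics of [MP21] in a compact notation. Our additions are shown in $\boxed{\text{boxes}}$.

### 2.1 Global and Local Types

Let $U$ range over value types and $D$ over finite maps from labels $l$ to local types. Local types, taken up to unfolding, are

$$S,T ::= q!U.T \mid q?U.T \mid q\oplus D \mid q\,\&\,D \mid \mu X.T \mid X \mid \mathsf{end}.$$

A global type $G$ describes a whole protocol, and has a local type $G{\downarrow}p$ as its projection on each role $p$ [HYC08]. The details of projection play no part in the proof.

### 2.2 Processes and Configurations

A *participant*, or endpoint, is a pair $s[p]$ of a session name and a role. We write just $p$ when $s$ is understood. Let $u$ range over variables, shared names $a$ and endpoints, $v$ over constants, and $B$ over finite maps from labels to processes. Values and processes, taken up to structural congruence, are

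$$
\begin{aligned}
V &::= a \mid x \mid v \mid \lambda x.P\\
P,Q &::= u!\langle V\rangle.P \mid u?(x).P \mid u\triangleleft B \mid u\triangleright B \mid (P\,|\,Q) \mid V\,u \mid \mu X.P \mid X \mid (\nu n)P \mid \mathbf 0 .
\end{aligned}
$$

A *configuration* is a finite set of components with distinct identifiers, written as a parallel composition. There are four kinds of component.

- A *service* $\ell\{a!\langle x{:}T\rangle.P\}$ or $\ell\{a?(x{:}T).P\}$ requests or accepts a session. Its identifier is the location $\ell$.
- A *thread* $\ell[r]\langle C;P\rangle$ has identifier $\ell$, belongs to participant $r$, and runs $P$. It has a stack $C$, whose top is written on the right.
- A *monitor* $p\lfloor H,S,\sigma\rfloor$ has identifier $p$. Its *past* $H$ is a list of entries, $S$ is its remaining type, and its store $\sigma$ is a list of bindings of distinct variables. We write $\sigma(V)$ for the value bound to $V$ if there is one, and for $V$ otherwise.
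- A *queue* $s:h$ has identifier $s$ and lists the messages exchanged so far. A message $(p,q,V)$ or $(p,q,l)$ has sender $p$ and receiver $q$. Queues are taken up to the equivalence $\equiv$ that swaps adjacent messages with different senders and different receivers.

In [MP21], $H$ and $S$ are written as one type with a cursor between them, and the variables of $\sigma$ are listed separately. An executed application is stored there under a key placed in $H$; we put the application itself in $H$. We omit the pending part of each queue, which stays empty under atomic reduction, and we treat names restricted at top level as constants.

### 2.3 The Atomic Semantics

Each rule rewrites part of a configuration and leaves the rest alone. Read from left to right, it gives a *forward* step. Read from right to left, it gives a *backward* step. All participants in a rule belong to the same session $s$.

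**(Init)** If $p_1,\dots,p_n$ are the roles of some $G$, $T_i=G{\downarrow}p_i$, and $s$ is fresh:

$$
\begin{aligned}
&\ell_1\{a!\langle x_1{:}T_1\rangle.P_1\} \mid \textstyle\prod_{i=2}^n \ell_i\{a?(x_i{:}T_i).P_i\}\\
\rightleftharpoons\;& s:\epsilon \mid \textstyle\prod_{i=1}^n \big(\ell_i[p_i]\langle\epsilon;P_i\{p_i/x_i\}\rangle \mid p_i\lfloor\epsilon,T_i,[x_i\mapsto a]\rfloor\big)
\end{aligned}
$$

**(AC)** If $y$ is not bound in $\sigma'$:

$$
\begin{aligned}
&\ell[r]\langle C;\,p!\langle V\rangle.P\rangle \mid p\lfloor H,\,q!U.S,\,\sigma\rfloor\\
&\mid \ell'[r']\langle C';\,q?(y).Q\rangle \mid q\lfloor H',\,p?U.T,\,\sigma'\rfloor \mid s:h\\
\rightleftharpoons\;&\ell[r]\langle C\cdot\boxed{p};\,P\rangle \mid p\lfloor H\cdot(q!U)\boxed{@\ell},\,S,\,\sigma\rfloor\\
&\mid \ell'[r']\langle C'\cdot\boxed{q};\,Q\rangle \mid q\lfloor H'\cdot(p?U)\boxed{@\ell'},\,T,\,\sigma'\cdot[y\mapsto V]\rfloor \mid s:h\cdot(p,q,V)
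\end{aligned}
$$

**(AS)** If $B,B'$ have the same domain, and so do $D,D'$:

$$
\begin{aligned}
&\ell[r]\langle C;\,p\triangleleft(\{l{:}P\}\uplus B)\rangle \mid p\lfloor H,\,q\oplus(\{l{:}S\}\uplus D),\,\sigma\rfloor\\
&\mid \ell'[r']\langle C';\,q\triangleright(\{l{:}Q\}\uplus B')\rangle \mid q\lfloor H',\,p\,\&\,(\{l{:}T\}\uplus D'),\,\sigma'\rfloor \mid s:h\\
\rightleftharpoons\;&\ell[r]\langle C\cdot(p\triangleleft B)\cdot\boxed{p};\,P\rangle \mid p\lfloor H\cdot(q\oplus l,D)\boxed{@\ell},\,S,\,\sigma\rfloor\\
&\mid \ell'[r']\langle C'\cdot(q\triangleright B')\cdot\boxed{q};\,Q\rangle \mid q\lfloor H'\cdot(p\,\&\,l,D')\boxed{@\ell'},\,T,\,\sigma'\rfloor \mid s:h\cdot(p,q,l)
\end{aligned}
$$

**(Beta)** If $\sigma(V)=\lambda x.P$:

$$
\ell[p]\langle C;\,V\,u\rangle \mid p\lfloor H,S,\sigma\rfloor
\;\rightleftharpoons\;
\ell[p]\langle C\cdot\boxed{p};\,P\{\sigma(u)/x\}\rangle \mid p\lfloor H\cdot(V\,u)@\ell,\,S,\,\sigma\rfloor
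$$

**(Spawn)** If $\ell_1,\ell_2$ are fresh:

$$
\begin{aligned}
&\ell[p]\langle C;\,P\,|\,Q\rangle \mid p\lfloor H,S,\sigma\rfloor\\
\rightleftharpoons\;&\ell[p]\langle C\cdot\boxed{p};\mathbf 0\rangle \mid \ell_1[p]\langle\epsilon;P\rangle \mid \ell_2[p]\langle\epsilon;Q\rangle \mid p\lfloor H\cdot(\ell_1,\ell_2)@\ell,\,S,\,\sigma\rfloor
\end{aligned}
$$

In either direction, *fresh* means absent from the left-hand side and from the rest of the configuration. This expresses the scope of the restrictions used in [MP21]. Delegation is the case $r\ne p$ or $r'\ne q$ of (AC) and (AS).

The repair has two parts. Every entry now names the thread that wrote it, as application and spawn entries already did. Every thread also keeps a mark for each of its steps, naming the participant for which it acted.

**Conventions.** The stamps defined below mention generated names, so we fix how these are chosen. In (Init), $s$ is a fixed injective function of $\ell_1$. In (Spawn), $\ell_i$ is a fixed injective function of $(p,|H|,i)$. The values of these functions are *reserved* names. A configuration is *initial* if it consists of services and contains no reserved name. It is *reachable* if forward and backward steps lead to it from an initial one.

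Our presentation makes two readings of [MP21] explicit: participants of different sessions are different, and undoing (Init) returns the request to the location that issued it. We also correct evident misprints in the atomic rules: the orientation of the message in (AC), the use of one store for both monitors, and some interchanged endpoints and choice symbols. "The published rules" will always mean the rules read in this way.

**Definition 2.1 (Transitions and causal equivalence [MP21]).** A *transition* $t:M\xrightarrow{\eta}N$ is a triple given by a forward or backward step. Its *stamp* $\eta$ is

- $\{\ell_1,p_1,\dots,\ell_n,p_n\}$ for (Init);
- $\{p,q\}$ for (AC) and (AS);
- $\{\ell,p\}$ for (Beta) and (Spawn).

Its inverse is $\bar t:N\xrightarrow{\eta}M$. A *trace* $\rho$ is a finite sequence of composable transitions. We write $\bar\rho$ for its inverse and $\varepsilon$ for an empty trace. Traces are *coinitial* if they have the same source, and *cofinal* if they have the same target. Coinitial transitions are *concurrent* if their stamps are disjoint.

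*Causal equivalence* $\asymp$ is the least equivalence on traces that is closed under composition and satisfies:

- **(swap)** $t_1;t_2'\asymp t_2;t_1'$, whenever $t_1,t_2$ are concurrent, $t_1',t_2'$ are cofinal, and each $t_i'$ has the stamp of $t_i$;
- **(cancel)** $t;\bar t\asymp\varepsilon$, for every forward or backward $t$.

### 2.4 A Protocol with a Race

**Example 2.2.** Without the boxes, causal consistency fails. Let $G$ be the protocol in which $p$ sends two Booleans to $q$. Put $R=(\lambda w.\mathbf 0)\,a$, and start from

$$
\ell\{a!\langle x{:}G{\downarrow}p\rangle.(x!\langle\mathsf{tt}\rangle.\mathbf 0 \,|\, x!\langle\mathsf{tt}\rangle.R)\}
\;\mid\;
\ell'\{a?(z{:}G{\downarrow}q).z?(y_1).z?(y_2).\mathbf 0\}.
$$

After (Init) and (Spawn), two threads are ready to send $\mathsf{tt}$ for $p$. They can do so in either order, which gives forward traces $t_1;t_2'$ and $t_2;t_1'$. We have $t_1\ne t_2$, since only one of them releases $R$. Both traces end with the same threads, monitors and queue, so they are cofinal.

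Now count the occurrences of $t_1$ in a trace, minus those of $\bar t_1$. Cancellation preserves this number. So does swapping: there are only two participants and every stamp contains one of them, so a transition with stamp $\{p,q\}$ takes part in no swap. The number is $1$ for the first trace and $0$ for the second. Hence they are not causally equivalent.

Both traces are forward, so restricting the backward rules cannot help. With the boxes, the past of $p$ records the order of the two threads, and the traces are no longer cofinal.

## 3. Main Results

We first show that backward transitions commute (§3.1), and then deduce causal consistency (§3.2). These two subsections are the entire proof. They assume neither typing nor reachability. In §3.3 we compare our rules with the published ones.

### 3.1 Backward Transitions Commute

For a queue $h$, let $\partial_p h$ be $h$ without the last message sent by $p$, if there is one. Messages with the same sender are never swapped. Thus a swap either moves the deleted message, and has no effect on $\partial_p h$, or is still a swap after the deletion. So $\partial_p$ respects $\equiv$, and

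$$h\equiv h'\cdot m \text{ with } m \text{ sent by } p \quad\Longrightarrow\quad h'\equiv\partial_p h. \tag{1}$$

**Lemma 3.1 (Backward diamond).** Let $t_1:M\to M_1$ and $t_2:M\to M_2$ be distinct backward transitions. Then there are backward transitions $t_2':M_1\to N$ and $t_1':M_2\to N$ with $t_1;t_2'\asymp t_2;t_1'$.

*Proof.* The *redex* of a backward step from $M$ is the set of threads and monitors matched by the right-hand side of its rule. It does not include the queue.

*Any monitor in the redex determines the step.* Suppose its past is empty. Then the rule is (Init), and by freshness the redex consists of all threads and monitors of its session $s$. The monitors give $a$, $x_i$ and $T_i$. Replacing $p_i$ by $x_i$ in the threads gives $P_i$, and $s$ identifies the requester.

Otherwise, the last entry identifies the rule and the acting thread. For (Beta) it gives the application to restore. For (Spawn) it names the two children. For (AC) and (AS) it gives the direction of the message and the other monitor, whose last entry names the other thread. The left-hand side can then be read off these components: in (AC), $y$ and $V$ form the receiver's last binding, and in both rules the queue is determined by (1).

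*Any thread in the redex determines a monitor in the redex.* In all five rules, this is the participant on top of the thread's stack or, if the stack is empty, the participant to which the thread belongs.

Since $t_1\neq t_2$, their redexes are therefore disjoint. A stamp consists of identifiers of components of the redex, so $t_1$ and $t_2$ are concurrent.

Each step leaves the other's redex intact. It also preserves the other's freshness conditions, because a backward step introduces no name. So the steps can be taken in either order, with the same stamps and result, unless they use the same queue $s:h$.

Suppose they do. Neither undoes (Init), whose redex would contain every monitor of $s$. So they remove messages $m_1$ and $m_2$, with $h\equiv h_1\cdot m_1\equiv h_2\cdot m_2$, and these messages have no participant in common. Let $p$ be the sender of $m_1$, and put $h_0=\partial_p h_2$. By (1), $h_1\equiv\partial_p(h_2\cdot m_2)=h_0\cdot m_2$. Hence

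$$h\equiv h_0\cdot m_2\cdot m_1\equiv h_0\cdot m_1\cdot m_2 .$$

Again both orders are possible, and both leave $h_0$. In all cases (swap) applies. ∎

### 3.2 Causal Consistency

The *height* of a configuration is its total number of queues, messages, application entries and spawn entries. Each forward step raises the height by one, and each backward step lowers it by one.

A *complete rollback* of $M$ is a backward trace from $M$ to a configuration with no backward transition. Since heights are natural numbers, every configuration has one.

**Lemma 3.2 (Rollback).** Any two complete rollbacks of $M$ are causally equivalent.

*Proof.* By induction on the height of $M$. If $M$ has no backward transition, both are empty. Otherwise write them as $t_1;\beta_1$ and $t_2;\beta_2$. If $t_1=t_2$, then $\beta_1\asymp\beta_2$ by induction. If not, take $t_1',t_2'$ from Lemma 3.1, and a complete rollback $\gamma$ of their common target. The induction hypothesis at the targets of $t_1$ and $t_2$ gives the outer steps of

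$$t_1;\beta_1\;\asymp\;t_1;t_2';\gamma\;\asymp\;t_2;t_1';\gamma\;\asymp\;t_2;\beta_2 . \qquad ∎$$

**Theorem 3.3 (Causal consistency).** Coinitial traces $\rho_1,\rho_2$ satisfy $\rho_1\asymp\rho_2$ if and only if they are cofinal.

*Proof.* Swaps and cancellations preserve targets, so equivalent traces are cofinal.

Conversely, choose a complete rollback $\beta_M$ of each $M$. Every transition $t:M\to N$ satisfies

$$t;\beta_N\asymp\beta_M .$$

If $t$ is backward, this is Lemma 3.2. If $t$ is forward, the backward case gives $\beta_N\asymp\bar t;\beta_M$, and so $t;\beta_N\asymp t;\bar t;\beta_M\asymp\beta_M$.

Applying this to each step of a trace $\rho$ from $M$ to $N$ gives $\rho;\beta_N\asymp\beta_M$. Therefore

$$\rho\;\asymp\;\rho;\beta_N;\overline{\beta_N}\;\asymp\;\beta_M;\overline{\beta_N}. \tag{2}$$

The right-hand side depends only on $M$ and $N$. ∎

The rearranging and shortening lemmas of [MP21] now follow from the theorem.

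**Corollary 3.4.**

(a) Every trace is equivalent to a backward trace followed by a forward trace.

(b) If $\rho_1,\rho_2$ are coinitial and cofinal, and $\rho_2$ is forward, then $\rho_2$ is equivalent to $\rho_1$ and no longer than it.

(c) Every configuration reachable from an initial configuration $I$ is reachable from $I$ by forward steps alone.

*Proof.* Part (a) is (2). For (b), use the theorem and note that the length of $\rho_2$ is the difference between the heights of its ends. For (c), use (2) with $\beta_I=\varepsilon$. ∎

### 3.3 Connecting the Repaired and the Published Rules

Apart from the boxes, our rules differ from the published ones in three side conditions.

1. We prescribe the fresh names.
2. The published communication rules let a thread of $r$ act for $p$ only if $p=r$ or $p\in\mathsf{roles}(r,h)$. Here $\mathsf{roles}(r,h)$ is the set of participants occurring in abstractions sent to $r$ in $h$. We ask only that $p$ and $r$ belong to the same session.
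3. The published rule for undoing (Beta) does not test that the thread holds the result of the application. Ours does.

We check that none of these differences matters. Call a configuration *plain* if it has no spawn entry and no message whose value contains an endpoint.

**Proposition 3.5.** Consider the configurations reachable from an initial configuration $I$.

(a) Their transitions are exactly those given by the published rules with the boxes added. In particular, erasing the boxes preserves and reflects forward steps.

(b) On plain configurations, erasure is injective and also preserves and reflects backward steps. Theorem 3.3 therefore holds for the published rules, without boxes, for traces through plain configurations.

*Proof.* (a) By Corollary 3.4(c), we may reason along a forward trace from $I$.

For the first difference, each service is used at most once and each past only grows. The prescribed names are thus fresh whenever they are needed.

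For the second, we use an invariant. Let $r$ belong to a session with queue $s:h$, and let $p$ be an endpoint with a reserved session name. If $p$ occurs in the store of $r$, or in the process of a thread of $r$, then $p$ belongs to $s$, and $p=r$ or $p\in\mathsf{roles}(r,h)$.

Indeed, (Init) gives a thread only its own endpoint. Rule (AC) stores at $q$ a value taken from a thread of the same session. If that value contains an endpoint, it is an abstraction, and the queue records it as sent to $q$. Rule (Beta) draws only on the thread's process and its own participant's store. Nothing else adds endpoints to a process or store, and queues only grow.

So both versions of the condition hold for every forward communication. For a backward communication, the condition is that of the inverse forward step, whose source is also reachable.

For the third difference, suppose that the last entry of $p$ is $(V\,u)@\ell$ and that $p$ is on top of the stack of $\ell$. The latest step of $\ell$ wrote an entry at $p$, and the latest entry at $p$ was written by $\ell$. These two steps are thus the same application. Neither the thread nor the store has changed since, so the test succeeds.

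Finally, forward rules never inspect the boxes.

(b) In a plain configuration each participant $p$ has one thread. By the invariant, that thread has acted only for $p$. Hence every entry of $p$ names this thread, and its stack has one mark $p$ for each entry. The requester of each session can be read from $I$. So erasure loses nothing.

The sets $\mathsf{roles}(r,h)$ are empty, so the published backward rules also pair each monitor with its own thread. The tests on the boxes then succeed automatically, and the backward steps agree.

Plain configurations are closed under backward steps. The proof of Theorem 3.3 visits only configurations obtained by backward steps from those on the given traces, so it stays among plain configurations. ∎

## 4. Discussion and Related Work

### 4.1 Squares with Forward Sides

Avoiding forward squares is what lets us keep the original stamps, because the general square lemma fails for them under delegation.

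Suppose that a thread $\ell$ of $r$ has just applied received code and is ready to send from $p$ to $q$, where $r\notin\{p,q\}$. This is Carol's situation in the three-buyer example of [MP21]. Undoing the application has stamp $\{\ell,r\}$, and communicating has stamp $\{p,q\}$, so the two transitions are concurrent. Yet undoing the application removes the output prefix and disables the communication. Lemma 3.1 never meets this pair, since one of its members is forward.

### 4.2 Related Work

Causal equivalence, and the proof by rearranging and shortening, come from Danos and Krivine [DK04]. Our repair is a small instance of their idea of giving each thread a memory stack. Lemma 3.1 is a reverse diamond property in the sense of Phillips and Ulidowski [PU07]. Proving it through disjoint redexes is close to the treatment of causality by consumed and produced resources in [LM20]. Implication (1) is the usual cancellation law for partially commutative words.

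The closest proof is that of Lanese, Phillips and Ulidowski [LPU24, §3]. They assume the square property, independence of backward transitions, and well-foundedness. They derive a swap of a forward step with a following backward step, and use it to sort a trace by induction on its number of inversions. A second argument applies this parabolic lemma to a loop at a state with no past.

By §4.1, their square axiom fails for the concurrency relation of [MP21]. Their sorting argument uses only backward squares, however, so it could be run after restricting independence to backward pairs. That route would need our Lemma 3.1 and the height, followed by both of their arguments. Lemma 3.2 removes the derived swap, the measure on traces and the sorting. It also yields the explicit representative (2) of each equivalence class.

The principle behind Lemma 3.2 and equation (2) is not ours. In a terminating rewriting system, the diagrams of local confluence generate all relations between paths [New42, SOK94]. Kraus and von Raumer [KvR22] give a modern account. What we add is its use in place of the parabolic lemma, the short verification of Lemma 3.1, and the counterexample and repair.

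## 5. Concluding Remarks

Causal consistency for reversible multiparty protocols follows from two properties of the history. It is finite, and each thread or monitor points to at most one step that can be undone. The published calculus lacks the second property when threads share an endpoint. Recording who acted for whom restores it without restricting processes or their forward behaviour.

Like the main theorem of [MP21], our result concerns the atomic semantics. We have not re-examined that paper's separate correspondences with the decoupled semantics and with global types.
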